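\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Even-odd effect and interband condensate in a double-well lattice beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two effects of interband coupling in the two-band model of bosons in a double-well optical lattice. For deep double wells, the Mott gap at each even filling exceeds the gaps at all lower odd fillings, for every ratio of the interaction to the band gap. When the interband repulsion is less than twice each intraband repulsion, a condensate of interband particle-hole pairs, with no single-particle or pair condensate, exists at every sufficiently large filling $n$. It requires no tuning of the band gap and breaks time-reversal symmetry. It occurs in the ground state in any dimension, and in two and three dimensions it survives to temperatures of order $n^2t^2/U$, where $t$ is the tunneling and $U$ the interaction.
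\end{abstract}
\maketitle

\section{Introduction}

Optical lattices give access to bosonic models with several orbitals per site\cite{LiLiu,Dutta}. Double-well lattices\cite{Sebby,Trotzky} are especially convenient, because the barrier inside each site controls the gap between the $s$ and $p$ bands. Once this gap is comparable with the interaction, collisions transfer pairs of atoms between the bands and a single-band model fails.

Zhou, Porto and Das Sarma\cite{ZPD} made two predictions for the Mott regime of this system. The first is an even-odd effect, in which the Mott lobe at filling $2k$ is larger than the one at $2k-1$. They found it in a Gutzwiller calculation and traced it to an inequality between Mott gaps, which they derived for $k=1$ to second order in the pair transfer. The second is the $(\textit{C3})$ condensate, in which $\langle b_s^\dagger b_p\rangle\ne0$ although neither band has a single-particle condensate. It came from the mean-field solution of a spin model, near on-site degeneracies at fillings three and five, with a temperature scale $t^2/U$.

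Related work has treated superlattice lobes by mean-field and two-site approximations\cite{Buonsante,Muth}, and excited-band condensates by Bogoliubov theory\cite{ZPD2}. Orbital order in Mott insulators of $p$-band bosons has been studied with effective spin models and numerical methods\cite{Wu,LZL,Hebert,LPHL}. To our knowledge two questions have remained open. Does the gap inequality hold at all fillings and couplings? Is $(\textit{C3})$ a phase of the bosonic Hamiltonian itself, and does it need fine tuning?

Here we prove the gap inequality at all fillings and couplings for deep double wells. We also construct the $(\textit{C3})$ phase in the thermodynamic limit, at all large fillings in an open region of parameters. No cutoff is placed on the occupation numbers.

The first proof combines a known mapping of a spin onto a periodic potential\cite{UZ,ADS} with a version of the Griffiths-Hurst-Sherman (GHS) inequality\cite{GHS}. The second follows the strategy of a local unitary transformation and a contour expansion\cite{DFFR,BKU}, with Yarotsky's treatment of unbounded perturbations\cite{Yarotsky}. It rests on estimates that we show to be uniform in the filling.

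\section{Hamiltonian}

On a cubic lattice of dimension $D\le3$, the model of Ref.~\onlinecite{ZPD} is
\begin{equation}
H=\sum_{\bf m}h_{\bf m}+\sum_{\sigma{\bf m}\vec r}t_{\sigma,\vec r}\,(b^\dagger_{\sigma{\bf m}}b_{\sigma,{\bf m}+\vec r}+\text{h.c.}),
\label{H}
\end{equation}
where $\sigma=s,p$, the $\vec r$ are the $D$ unit vectors, and
\begin{align}
h={}&\Delta_g\hat n_p-\mu\hat n+\sum_\sigma\frac{U_\sigma}{2}\hat n_\sigma(\hat n_\sigma-1)+U_{sp}\hat n_s\hat n_p\nonumber\\
&+W(b_p^{\dagger2}b_s^2+\text{h.c.}),\qquad \hat n=\hat n_s+\hat n_p .
\end{align}
For a contact interaction $g>0$ and real Wannier functions, $U_\sigma=g\int\psi_\sigma^4$ and $U_{sp}=4W=2g\int\psi_s^2\psi_p^2$. We use $U_{sp}=4W>0$ throughout.

The states of one site with $n$ bosons form a spin $S=n/2$, with $S_z=(\hat n_p-\hat n_s)/2$ and $S_x=(b_s^\dagger b_p+\text{h.c.})/2$. The pair transfer equals $2W(S_x^2-S_y^2)$. Eliminating $S_y^2$ gives
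\begin{align}
h={}&\Big(W+\frac\kappa4\Big)n^2+\Big(\frac{\Delta_g-\kappa}{2}-2W-\mu\Big)n\nonumber\\
&+\kappa S_z^2+B_nS_z+4WS_x^2,\label{spin}
\end{align}
where
\begin{gather*}
\kappa=\frac{U_s+U_p}{2}-2W,\qquad \chi=\frac{U_p-U_s}{2},\\
B_n=\Delta_g+\chi(n-1).
\end{gather*}
We denote the lowest eigenvalue of Eq.~(\ref{spin}) by $E_n$. The Mott gap is $\Delta_n=E_{n+1}+E_{n-1}-2E_n$.

We consider two regimes. In a deep double well, the left and right orbitals do not overlap and $\psi_s^2=\psi_p^2$. Then $U_s=U_p=2W$, so $\kappa=\chi=0$. With a weak barrier one can instead have $U_s,U_p>2W$, that is, $|\chi|<\kappa$. A harmonic well, for example, has $U_s=4W$ and $U_p=3W$.

\section{Mott lobes}

\textit{Result 1. For $U_s=U_p=2W>0$ and any $\Delta_g>0$,}
\begin{gather}
0<\Delta_1<\Delta_3<\Delta_5<\dots<U_s,\label{odd}\\
\Delta_{2k}>\Delta_{2k-1}\quad\text{for all }k\ge1.\label{even}
\end{gather}

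To derive this, we first turn the filling into a continuous parameter. By Eq.~(\ref{spin}),
\[
\Delta_n=2W+e_{n+1}+e_{n-1}-2e_n,
\]
where $e_n$ is the lowest eigenvalue of $4WS_x^2-\Delta_gS_z$. The sign of $S_z$ has been reversed by a rotation.

Following Refs.~\onlinecite{UZ,ADS}, we represent the spin on functions $f(\varphi)=\sum_{j=-S}^Sf_je^{ij\varphi}$ by
\[
S_x=-i\partial_\varphi,\qquad S_z=S\cos\varphi-\sin\varphi\,\partial_\varphi .
\]
These matrices are related to the usual ones by a positive diagonal similarity transformation. Substituting $f=e^{-\Delta_g\cos\varphi/8W}\psi$ turns the eigenvalue equation into that of
\begin{equation}
L_\nu=-4W\partial_\varphi^2+\frac{\Delta_g^2}{16W}\sin^2\varphi-\Delta_g\nu\cos\varphi,
\label{L}
\end{equation}
with $\nu=(n+1)/2$.

By the Perron-Frobenius theorem, the spin ground state is unique and has $f_j=f_{-j}>0$. Hence $\psi'(0)=0$. At $\varphi=\pi$, we have $\psi'=0$ for even $n$ and $\psi=0$ for odd $n$. Both boundary problems on $[0,\pi]$ have simple eigenvalues that are continuous in $\Delta_g$. At $\Delta_g=0$, $e_n$ is the lowest eigenvalue of the corresponding problem, and so it remains the lowest for all $\Delta_g$.

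Let $\lambda(\nu)$ and $\lambda(\nu)+w(\nu)$ be the lowest eigenvalues with $\psi'(\pi)=0$ and with $\psi(\pi)=0$, respectively. Then $w>0$. With
\[
\bar\Delta(\nu)=2W+\lambda(\nu+\tfrac12)+\lambda(\nu-\tfrac12)-2\lambda(\nu),
\]
we obtain the exact formulas
\begin{align}
\Delta_{2k-1}&=\bar\Delta(k)-2w(k),\nonumber\\
\Delta_{2k}&=\bar\Delta(k+\tfrac12)+w(k)+w(k+1).\label{gaps}
\end{align}

Three properties of these functions hold for $\nu\ge1$.

(i) $\bar\Delta\le2W$. Since $L_\nu$ is linear in $\nu$, its lowest eigenvalue is concave.

(ii) $w$ is strictly decreasing. Let $\psi_0$ and $\psi_1$ be the positive eigenfunctions for $\lambda$ and $\lambda+w$. Their ratio $r=\psi_1/\psi_0$ satisfies $r'(0)=0$ and
\[
(\psi_0^2r')'=-\frac{w}{4W}\psi_0\psi_1<0 .
\]
Thus $r$ decreases on $(0,\pi)$, as does $\cos\varphi$, and therefore $\langle\cos\varphi\rangle_1>\langle\cos\varphi\rangle_0$. The Hellmann-Feynman theorem gives $w'(\nu)=-\Delta_g(\langle\cos\varphi\rangle_1-\langle\cos\varphi\rangle_0)<0$.

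(iii) $\bar\Delta$ is nondecreasing. This is a GHS inequality for a quantum rotor, which we prove in Appendix~\ref{appA}.

Inserting these properties in Eq.~(\ref{gaps}), we find
\begin{align}
\Delta_{2k}-\Delta_{2k-1}&\ge3w(k)+w(k+1)>0,\label{quant}\\
\Delta_{2k+1}-\Delta_{2k-1}&\ge2w(k)-2w(k+1)>0,\nonumber
\end{align}
and $\Delta_{2k-1}<2W=U_s$. Finally, $\Delta_1=E_2-2E_1>0$, because the interaction is nonnegative and does not vanish in the unique noninteracting two-particle ground state. This proves Result 1.

The bound (\ref{quant}) is saturated as $\Delta_g\to0$, where $w\to W$. The comparison with the \emph{next} odd filling cannot be added to Result 1. As $\nu\to\infty$, the two eigenvalues have the same asymptotic series in powers of $\nu^{-1/2}$, which begins with $-\Delta_g\nu+\sqrt{2W\Delta_g\nu}$\cite{Simon}. Hence
\[
\Delta_{n+1}-\Delta_n\sim\tfrac{3}{64}\sqrt{2W\Delta_g}\,\nu^{-5/2}>0,
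\]
and $\Delta_{2k}>\Delta_{2k+1}$ fails for large $k$.

The gaps are the widths of the lobes at weak tunneling. Since all $\Delta_n$ are positive, filling $n$ minimizes $h$ on an interval of $\mu$ of length $\Delta_n$. On any closed interval inside it, the ground-state density of $H$ is exactly $n$ for small enough tunneling (Appendix~\ref{appB}). The density is monotonic in $\mu$, so the width of the true plateau tends to $\Delta_n$. Each even lobe is thus wider than all odd lobes below it when the tunneling is sufficiently weak. By continuity, any finite number of these inequalities also survive small $\kappa$ and $\chi$.

\section{$(\textit{C3})$ condensate}

We now take $U_s,U_p>2W$ and define
\begin{equation}
x=\frac{U_s-2W}{U_s+U_p-4W},\qquad U_c=\frac{U_sU_p-4W^2}{U_s+U_p-4W}.
\end{equation}
Here $0<x<1$ will be the fraction of atoms in the $p$ band, and $U_c>0$ will be the Mott gap.

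Let $t=\max|t_{\sigma,\vec r}|$. We fix $U_s$, $U_p$, $W$, an arbitrary $\Delta_g$, and nonzero ratios $t_{\sigma,\vec r}/t$. The positive constants $c$ and $C$ do not depend on $n$, $t$, the temperature $T$ or the volume. We also define
\[
\zeta_{\bf m}=\prod_{\vec r}[\text{sgn}(t_{s,\vec r}t_{p,\vec r})]^{{\bf m}\cdot\vec r},
\]
which is $(-1)^{m_x}$ for the lattice of Ref.~\onlinecite{ZPD}.

\textit{Result 2. For any $\gamma,A>0$ there are $u_0,c>0$ and $n_0$ with the following property. For each integer $n\ge n_0$ there is a $\mu_n$ such that, whenever}
\begin{equation}
|\mu-\mu_n|\le U_c/4,\qquad n^{-A}\le nt/U_c\le u_0,
\label{window}
\end{equation}
\textit{the Hamiltonian (\ref{H}) has two infinite-volume equilibrium states $\langle\cdot\rangle_\pm$, at $T=0$ for $D\ge1$ and at all $T\le c\,n^2t^2/U_c$ for $D\ge2$. They are exchanged by time reversal and satisfy}
\begin{gather}
\langle b^\dagger_{s{\bf m}}b_{p{\bf m}}\rangle_\pm=\pm i\zeta_{\bf m}\,n\big[\sqrt{x(1-x)}+r_{\bf m}\big],\label{order}\\
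|\langle(b^\dagger_{\sigma{\bf m}})^l(b_{\sigma'{\bf m}'})^l\rangle_\pm|\le Cn^le^{-|{\bf m}-{\bf m}'|},\label{decay}
\end{gather}
\textit{for $l=1,2$, with real $r_{\bf m}$ and $|r_{\bf m}|\le\gamma$. At $T=0$ the density is exactly $n$.}

Equation (\ref{order}) is the particle-hole condensate. Equation (\ref{decay}) excludes single-particle and pair condensates in either band. The proof has three steps.

\subsection{On-site doublet}

Define
\[
c_{s{\bf m}}=\zeta^s_{\bf m}b_{s{\bf m}},\qquad c_{p{\bf m}}=-i\zeta^p_{\bf m}b_{p{\bf m}},
\]
with $\zeta^\sigma_{\bf m}=\prod_{\vec r}(-\text{sgn}\,t_{\sigma,\vec r})^{{\bf m}\cdot\vec r}$. All tunneling amplitudes become $-|t_{\sigma,\vec r}|$, the Hamiltonian is real in the $c$ Fock basis, and $b_s^\dagger b_p=i\zeta\,c_s^\dagger c_p$.

Completing the square in Eq.~(\ref{spin}) leaves a quadratic polynomial in $n$ plus the operator
\[
Q_n=\kappa(S_z+B_n/2\kappa)^2+4WS_x^2 .
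\]
If $\psi_k$ is the amplitude for $k$ atoms in the $p$ orbital, then
\begin{align}
\langle Q_n\rangle={}&\kappa\sum_k(k-xn-k_0)^2|\psi_k|^2\nonumber\\
&+W\sum_k|v_k\psi_{k+1}-v_{k-1}\psi_{k-1}|^2,\label{Q}
\end{align}
with $v_k=\sqrt{(k+1)(n-k)}$ and $k_0=(\chi-\Delta_g)/2\kappa$. Even and odd $k$ decouple. The doublet arises because both sectors sample the same slowly varying problem.

Put $y=(k-xn)/\sqrt n$, and consider normalized vectors in one sector with $\langle Q_n\rangle\le Cn$. The first term in Eq.~(\ref{Q}) bounds $\langle y^2\rangle$. For bounded $y$ we have $v_k/n\to\sqrt{x(1-x)}$ and $v_k-v_{k-1}=O(1)$, so the second term bounds the derivative of the linear interpolation of $\psi$. The normalized interpolations therefore form a precompact set in $L^2(dy)$.

Along any convergent sequence, the lower limit of $\langle Q_n\rangle/n$ is at least the expectation of
\[
Q_\infty=\kappa y^2-4Wx(1-x)\partial_y^2 .
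\]
Smooth trial functions attain this bound. By the min-max principle, the eigenvalues of $Q_n/n$ in each sector tend to $(2j+1)\omega$, with $j=0,1,\dots$ and $\omega=2\sqrt{\kappa Wx(1-x)}$. The lowest eigenvector tends to the Gaussian ground state of $Q_\infty$.

Next expand the difference operator $Q_n/n$ in powers of $n^{-1/2}$. The terms are differential operators with polynomial coefficients, and they are the same in both sectors. The term of order $n^{-j/2}$ has parity $(-1)^j$ under $y\to-y$. Rayleigh-Schr\"odinger theory thus gives an eigenvalue series in integer powers of $1/n$, with trial functions that are polynomials times the Gaussian.

Truncated at a high order and restricted to either sector, these functions solve the eigenvalue equation up to any prescribed power of $1/n$. The next eigenvalue of $Q_n/n$ tends to $3\omega$, so the series is asymptotic to the lowest eigenvalue in both sectors.

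The two lowest states $|n,e\rangle$ and $|n,o\rangle$ consequently have a splitting $\delta_n$ that is smaller than every power of $1/n$. All other states with $n$ atoms lie at least $cn$ higher. The coefficient of $n^2$ in the energy is $W+\kappa/4-\chi^2/4\kappa=U_c/2$. For a suitable $\mu_n$ and all integers $N\ge0$, we then have
\begin{align}
E_N={}&\text{const}+\tfrac12U_c(N-n)^2-(\mu-\mu_n)(N-n)\nonumber\\
&+O\big(1/(N+1)\big).\label{EN}
\end{align}
In particular $\Delta_n\to U_c$ for both parities of $n$.

From now on we set $U_c=1$ and $u=nt$. Let $P$ project on the doublet with $n$ atoms. Let $\hat h$ be $h-E_n$ with the splitting of this doublet removed, so that $\hat hP=0$. For large $n$, Eq.~(\ref{EN}) and the gap $cN$ above each doublet give
\begin{gather}
\hat h\ge c\,[\,1-P+(\hat n-n)^2],\nonumber\\
\text{Tr}\,(1-P)e^{-\theta\hat h/2}\le e^{-c\theta}\quad(\theta\ge C).\label{hbound}
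\end{gather}
For the trace, note that sector $N$ has only $N+1$ states.

Choose positive phases and put $|n,\pm\rangle=(|n,e\rangle\pm|n,o\rangle)/\sqrt2$. The limiting Gaussian is the same in both sectors and is unaffected by shifting $n$ or $k$ by one. Therefore, in norm,
\begin{align}
c_s|n,\pm\rangle&=\sqrt{n(1-x)}\,|n-1,\pm\rangle+o(\sqrt n),\nonumber\\
c_p|n,\pm\rangle&=\pm\sqrt{nx}\,|n-1,\pm\rangle+o(\sqrt n).\label{me}
\end{align}
The same relations hold for $c_\sigma^\dagger$ with $n+1$ in place of $n-1$.

Our Ising variable is $\eta=|n,+\rangle\langle n,+|-|n,-\rangle\langle n,-|$. It vanishes outside the doublet and changes sign under the symmetry $(-1)^{\hat n_p}$.

\subsection{Transformation to an Ising Hamiltonian}

For a bond $b=({\bf m},{\bf m}')$ along $\vec r$, let $K_b$ be its tunneling term. For a finite set of sites $Z$, write $\hat h_Z=\sum_{{\bf m}\in Z}\hat h_{\bf m}$ and $P_Z=\prod_{{\bf m}\in Z}P_{\bf m}$.

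Number conservation gives $P_bK_bP_b=0$, so we can define
\[
G_b=\hat h_b^{-1}K_bP_b-\text{h.c.}
\]
It satisfies $[G_b,\hat h_b]=-K_bP_b-P_bK_b$. Divide the bonds into $2D$ classes of disjoint bonds. Let $\mathcal V$ be the product over the classes, in a fixed order, of $\prod_be^{G_b}$. Conjugation by $\mathcal V$ enlarges the support of an operator by a bounded distance.

For an operator $Y$ supported in $Z$, we use the norm
\[
\|Y\|_*=\|(1+\hat h_Z)^{-1/2}Y(1+\hat h_Z)^{-1/2}\| .
\]
Equation (\ref{hbound}) gives $\hat n^2/n^2\le C(1+\hat h)$, and hence $\|K_b\|_*\le Cu$. Since $\|K_bP_b\|\le Cu$, we also have, for $b\subset Z$,
\[
\|(1+\hat h_Z)^{1/2}G_b(1+\hat h_Z)^{-1/2}\|\le Cu .
\]
It follows that $\|[G_b,Y]\|_*\le Cu\|Y\|_*$. The commutator series for each local term of $\tilde H=\mathcal VH\mathcal V^\dagger$ thus converges uniformly in $n$. We treat it order by order, and read bounds on $|Y|$ as bounds on the modulus of expectation values.

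The first-order terms are $(1-P_b)K_b(1-P_b)$. They are bounded by $Cu\,\hat h_b$.

The second-order terms are $[G_b,K_{b'}]$ and multiples of $[G_b,[G_{b'},\hat h_{b'}]]$, for overlapping bonds. Put $Z=b\cup b'$. For $b\ne b'$ their $P_Z$--$P_Z$ block vanishes, since transfers along different bonds cannot restore the occupation numbers. For $b=b'$ the blocks add up to $-P_bK_b\hat h_b^{-1}K_bP_b$. What remains is a sum of local operators $Y$ with $P_ZYP_Z=0$ and $\|Y\|_*\le Cu^2$. The Cauchy-Schwarz inequality and Eq.~(\ref{hbound}) give
\[
|Y|\le C(u\,\hat h_Z+u^3).
\]
The terms of third and higher order are bounded by $Cu^3(1+\hat h_Z)$.

It remains to evaluate the surviving block. By Eq.~(\ref{me}), $K_b$ moves one atom in either direction with amplitude $-n[(1-x)|t_{s,\vec r}|+x|t_{p,\vec r}|\eta_{\bf m}\eta_{{\bf m}'}]$, up to a vector of norm $o(u)$. By Eq.~(\ref{EN}), the energy denominator is $U_c+o(1)$. Thus
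\begin{gather}
P_bK_b\hat h_b^{-1}K_bP_b=a_bP_b+J_b\,\eta_{\bf m}\eta_{{\bf m}'}+o(u^2),\nonumber\\
J_b=4x(1-x)\,n^2|t_{s,\vec r}\,t_{p,\vec r}|/U_c,\label{J}
\end{gather}
with a constant $a_b=O(u^2)$. Replacing $a_bP_b$ by $a_b$ changes the operator by at most $Cu^2\hat h_b$.

Collecting all terms and dropping a constant, we have exactly
\begin{gather}
\tilde H=H_0+\sum_{\bf m}\phi_{\bf m},\nonumber\\
H_0=\sum_{\bf m}\hat h_{\bf m}+\sum_bJ_b(1-\eta_{\bf m}\eta_{{\bf m}'}),\nonumber\\
|\phi_{\bf m}|\le Cu\,\hat h_{Z_{\bf m}}+\epsilon u^2 .\label{normal}
\end{gather}
Here $Z_{\bf m}$ is a cube of fixed size around ${\bf m}$, and $J_b\ge cu^2$. Each $\phi_{\bf m}$ is real, conserves the particle number, and commutes with $\prod(-1)^{\hat n_p}$.

The small parameter is $\epsilon=C(u+\delta_n/u^2)+o(1)$, where $o(1)$ refers to $n\to\infty$ and we may assume $\epsilon\ge u$. In the window (\ref{window}), $\epsilon$ is as small as we wish for small $u_0$ and large $n_0$.

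\subsection{Long-range order}

Appendix~\ref{appB} shows that a Hamiltonian of the form (\ref{normal}) with small $\epsilon$ has two equilibrium states in the stated range of temperatures. They have three properties.

(a) If $Y$ is local and $\|Y\|_*\le C$, its expectation is arbitrarily close to its value in the product state $\prod_{\bf m}|n,\pm\rangle$.

(b) Correlations between local operators that change the particle number decay exponentially.

(c) At $T=0$ the density is $n$.

We apply (a) to $Y=\mathcal Vc_s^\dagger c_p\mathcal V^\dagger/n$. This differs from $c_s^\dagger c_p/n$ by $O(u)$ in the norm $\|\cdot\|_*$. By Eq.~(\ref{me}), its value in the product state is $\pm\sqrt{x(1-x)}+o(1)+O(u)$. Its exact expectation is real, because all operators are real in the $c$ basis. This gives Eq.~(\ref{order}).

Applying (b) to $\mathcal Vc_\sigma^l\mathcal V^\dagger/n^{l/2}$ gives Eq.~(\ref{decay}). Time reversal is complex conjugation in the $c$ basis followed by $\prod(-1)^{\hat n_p}$, so it exchanges the two states. This completes the proof of Result 2.

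Of the real and imaginary orderings allowed by the spin model of Ref.~\onlinecite{ZPD}, this phase realizes the imaginary one. Its temperature scale is larger than the estimate $t^2/U$ by a factor of order $n^2$. At the upper end of the window (\ref{window}), it is a fixed fraction of $U_c$.

The proof reaches low fillings when the doublet is exact. Take $U_s=U_p=6W$ and $\Delta_g=0$, which describes bosons in $p_x$ and $p_y$ orbitals. Then $\kappa=4W$, the operator $h$ conserves $S_y$, and the doublet is $S_y=\pm n/2$.

Two tunneling events change $S_y$ on a site by at most one, so they cannot flip the doublet if $n\ge2$. Adding an atom to the occupied orbital costs $4W$ per particle-hole pair, and adding it to the empty orbital costs $4W(n+1)$. The first line of Eq.~(\ref{J}) then holds without an error term, with
\[
J_b=\frac{n^2(n+2)}{4W(n+1)}\,|t_{s,\vec r}\,t_{p,\vec r}| .
\]
This is the orbital Ising coupling of Ref.~\onlinecite{LZL}. In this case Eqs.~(\ref{order}) and (\ref{decay}) hold for every $n\ge2$ and all sufficiently small $t>0$.

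\section{Conclusions}

For deep double wells, we have extended the gap inequality behind the even-odd effect from second order at the first pair of lobes to all fillings and all couplings. The odd gaps also increase with the filling and stay below $U_s$. For $U_{sp}<2\min(U_s,U_p)$, we have shown that the $(\textit{C3})$ condensate is a true phase of the two-band Hamiltonian at all large fillings, even or odd, and for any band gap.

These results have limits. Result 1 concerns the widths of the lobes at weak tunneling and does not locate their tips. The constants in Result 2 are not optimized, and the examples with $n=3$ and $5$ in Ref.~\onlinecite{ZPD} are not covered. We have not treated the superfluid phases $(\textit{C1})$ and $(\textit{C2})$.

Result 2 is also a statement about the two-band model. Higher bands of a real lattice become important at large filling. Since the untruncated bosonic ground state has no nodes\cite{Wu}, we do not expect a phase that breaks time reversal to be the true ground state there. Metastable $p$-band gases, which are described by the same Hamiltonian, are the more natural place to look for it.

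\appendix

\section{GHS inequality for the rotor}\label{appA}

The eigenvalue $\lambda(\nu)$ is the ground-state energy of $L_\nu$ on the circle. Shift $\varphi$ by $\pi/2$, and put $a=\Delta_g^2/16W$ and $f=\Delta_g\nu$. The Feynman-Kac formula gives $\lambda=a-\lim_{\beta\to\infty}F(f)/\beta$, where
\[
F(f)=\ln\mathbb E\exp\int_0^\beta(a\sin^2\varphi+f\sin\varphi)\,d\tau .
\]
Here $\varphi(\tau)$ is a Brownian motion on the circle with a uniform starting point.

We show that $F'''(f)\le0$ for $a,f\ge0$. The second differences of $-F$, and hence those of $\lambda$, are then nondecreasing, which is property (iii). We use the four-replica method of Ellis and Monroe\cite{EM} and the decomposition of a rotor into two Ising signs\cite{KPV}.

Let $\alpha_0,\dots,\alpha_3$ be independent Brownian motions on the circle, with uniform starting points and a quarter of the variance of $\varphi$. Put
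\[
\varphi_j=\alpha_0+\varepsilon^j_1\alpha_1+\varepsilon^j_2\alpha_2+\varepsilon^j_3\alpha_3,
\]
where $(\varepsilon^j_1,\varepsilon^j_2,\varepsilon^j_3)$ runs over the four triples of signs with product $-1$. The transformation has orthogonal rows, so the $\varphi_j$ are four independent copies of $\varphi$.

Write $s_i=\sin\alpha_i$ and $q_i=\cos\alpha_i$. Expanding $e^{i\varphi_j}$ and $e^{2i\varphi_j}$ gives
\begin{align}
\sum_j\sin\varphi_j&=4(s_0q_1q_2q_3+q_0s_1s_2s_3),\nonumber\\
\sum_j\sin^2\varphi_j&=2-2\prod_i\cos2\alpha_i+32\prod_is_iq_i,\nonumber\\
\sum_j\varepsilon^j_1\sin\varphi_j&=4(q_0s_1q_2q_3+s_0q_1s_2s_3).\label{ids}
\end{align}
The last identity has two analogs, obtained by permuting the indices $1,2,3$.

Let $X_i=\sum_j\varepsilon^j_i\int_0^\beta\sin\varphi_j\,d\tau$. In the product of the four weighted measures, each $X_i$ has zero mean. Additivity of cumulants then gives
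\[
\langle X_1X_2X_3\rangle=\sum_j\varepsilon_1^j\varepsilon_2^j\varepsilon_3^j\,F'''=-4F''' .
\]

The term $\prod_i\cos2\alpha_i$ depends only on the moduli $|s_i|$ and $|q_i|$, and we keep it in the exponent. We expand the rest of the weight in its absolutely convergent power series. By Eq.~(\ref{ids}), $\langle X_1X_2X_3\rangle$ becomes a combination, with nonnegative coefficients, of Brownian averages. Each is the average of a positive function of the moduli times a product of $s_i$'s and $q_i$'s at various times.

Now condition on the paths of the moduli. By reflection symmetry, the signs of $s_i$ on the intervals between its zeros, and those of $q_i$ on the intervals between its zeros, are all independent and equally likely to be $\pm1$. Any product of these signs has conditional mean $0$ or $1$. Every term is therefore nonnegative, and $F'''\le0$.

\section{Contour expansion}\label{appB}

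We derive properties (a)--(c) from Eqs.~(\ref{hbound}) and (\ref{normal}). We work in a finite box, freeze the sites outside it in $|n,+\rangle$, and drop the $\phi_{\bf m}$ that reach outside. This alters the Hamiltonian only near the boundary. The opposite boundary condition gives the second state.

Fix a large number $\Gamma$, and then take $\epsilon$ so small that $\rho=1/(\Gamma\epsilon)$ is large. For $T\le u^2/2\Gamma$, divide $\beta=1/T$ into at least two slices of equal length $\theta\in[\Gamma/u^2,2\Gamma/u^2]$.

\textit{One slice.} As in Ref.~\onlinecite{Yarotsky}, we write $e^{-\theta\tilde H}=\sum_I\mathcal T_I$, where $I$ runs over sets of sites and
\begin{gather*}
\mathcal T_I=\oint_{|z_{\bf m}|=\rho}\prod_{{\bf m}\in I}\frac{dz_{\bf m}}{2\pi i\,z_{\bf m}(z_{\bf m}-1)}\;e^{-\theta\mathcal A},\\
\mathcal A=H_0+\sum_{{\bf m}\in I}z_{\bf m}\phi_{\bf m}.
\end{gather*}
Each integral takes the difference between $z_{\bf m}=1$ and $z_{\bf m}=0$, so this is the inclusion-exclusion formula.

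Let $\bar I=\bigcup_{{\bf m}\in I}Z_{\bf m}$. Since $\rho u\le1/\Gamma$ and $\theta\rho\epsilon u^2\le2$, Eq.~(\ref{normal}) gives, for $|z_{\bf m}|\le\rho$,
\begin{equation}
\Big|\sum_{{\bf m}\in I}z_{\bf m}\phi_{\bf m}\Big|\le\tfrac14\hat h_{\bar I}+2|I|/\theta .\label{sect}
\end{equation}
Thus $\mathcal A$ is a holomorphic family of sectorial forms, and $e^{-\theta\mathcal A}$ is analytic in the $z_{\bf m}$\cite{Kato}.

We also use the trace-norm bound
\begin{equation}
\|e^{-\theta\mathcal A}\|_1\le\text{Tr}\,e^{-\theta\,\text{Re}\,\mathcal A}.\label{tn}
\end{equation}
To see it, apply $\|e^{-\theta\mathcal A}\|\le e^{-\theta\inf\text{Re}\,\mathcal A}$ on each antisymmetric tensor power. This bounds the product of the $j$ largest singular values by the corresponding product for $e^{-\theta\,\text{Re}\,\mathcal A}$, for every $j$. The bound on their sums follows by majorization.

\textit{Contours.} Between slices, insert on each site the projectors on $\eta=+1,-1,0$, and call these values labels. Within a slice, the labels outside $\bar I$ are conserved.

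A cell is a pair of a site and a slice. It is regular if the cube of $3^D$ sites around it avoids $\bar I$ and carries only $+$ labels or only $-$ labels. Cells that touch, also diagonally, are neighbors. Neighboring regular cells have the same sign. A contour is a connected component of the irregular cells, together with its labels and sets $I$.

A regular cell has a one-dimensional state space, and neither it nor its bonds carry energy. The weight of a configuration therefore factorizes over its contours.

Consider the part of a contour in one slice. Suppose that outside $\bar I$ it has $N_0$ sites with label $0$ and $N_1$ bonds with opposite signs. By Eqs.~(\ref{hbound}), (\ref{sect}) and (\ref{tn}), and because $\theta J_b\ge c\Gamma$, its operator has trace norm at most
\[
(C/\rho)^{|I|}\,e^{-c\Gamma(N_0+N_1)}.
\]
The traces over the sites of $\bar I$ are included in $C$.

Every irregular cell lies within a fixed distance of a point of $I$, or of one of these sites or bonds, in the same slice. There are also only boundedly many choices of labels and of $I$ per cell. The contours supported on a given connected set of $\ell$ cells thus have total absolute weight at most $\epsilon_1^\ell$. Here $\epsilon_1\to0$ as $\Gamma,\rho\to\infty$, uniformly in $n$ and $u$.

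Reversing all signs in a contour preserves its weight, by the symmetry $\prod(-1)^{\hat n_p}$. As in the Ising model, we can therefore normalize each contour to have a $+$ exterior. The partition function becomes that of a gas of mutually nontouching polymers.

We define $T=0$ by letting $\beta\to\infty$ before enlarging the box. Contours that wind around the time circle have at least $\beta/\theta$ cells and disappear in this limit. For $D=1$ the limit is needed, because a winding contour could separate the two ends of the chain.

We now use the Koteck\'y-Preiss theorem\cite{KP} in the following form. If the polymer weights are bounded by $\epsilon_1^\ell$, with $\epsilon_1$ below a constant depending only on $D$, the logarithm of the partition function is an absolutely convergent sum over clusters of polymers. The clusters of total size at least $\ell$ that contain a given cell contribute at most $(C\epsilon_1)^\ell$.

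Forbidding the polymers that touch or surround a connected set of $\ell$ cells then changes the partition function by a factor $e^{O(\epsilon_1\ell)}$. Such factors converge as the box grows.

\textit{Observables.} For $\|Y\|_*\le C$, the Duhamel formula gives
\[
\langle Y\rangle=-\partial_\xi\ln\text{Tr}\big[e^{-\theta\tilde H-\xi Y}e^{-(\beta-\theta)\tilde H}\big]_{\xi=0}.
\]
Add the support of $Y$ to $\bar I$ in the first slice. For $|\xi|\le1$, the new term adds at most $\frac14\hat h_{\bar I}+C/\theta$ to the right side of Eq.~(\ref{sect}). Cauchy's estimate in $\xi$ shows that the weight bounds persist, up to a constant factor.

We sum explicitly over the contour that contains $Y$ and the contours that surround it, and use the cluster expansion for the rest. The term with only $+$ labels, empty $I$ and no surrounding contour gives the value of $Y$ in the product state, times $1+O(\epsilon_1)$. Every other term contains a small factor. Their sum converges, since at most $C^\ell$ supports of size $\ell$ touch or surround a given cell, and it tends to zero with $\epsilon_1$. This proves the existence of the infinite-volume state and property (a).

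For (b), take $Y=Y_{\bf m}^\dagger Y_{{\bf m}'}$. Each of $Y_{\bf m}$ and $Y_{{\bf m}'}$ is local, lowers the particle number by $l\ge1$, and becomes bounded when multiplied on the right by $(1+\hat h_Z)^{-1/2}$. Regular cells hold exactly $n$ atoms, and all other operators conserve the particle number. A contour that contains only one of the two factors therefore has zero weight. Both must lie in one contour, which has at least $|{\bf m}-{\bf m}'|$ cells. The sum is then bounded by $Ce^{-|{\bf m}-{\bf m}'|}$ for small $\epsilon_1$.

For (c), a contour that does not wind around the time circle begins and ends with $n$ atoms per site. It has no excess particles in any slice. At $T=0$ the box thus holds exactly $n$ atoms per site.

The same argument applies to the lobes of Result 1, with a single $+$ label and $J_b=0$. There the on-site ground state is unique, and Eq.~(\ref{hbound}) holds at fixed $n$ for $\mu$ in a closed interval inside the lobe. No transformation $\mathcal V$ is needed. The tunneling obeys $|K_b|\le Ct(1+\hat h_b)$, which has the form (\ref{normal}) for fixed $u$ and small enough $t$.

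\begin{thebibliography}{99}
\bibitem{LiLiu} X. Li and W. V. Liu, Rep. Prog. Phys. \textbf{79}, 116401 (2016).
\bibitem{Dutta} O. Dutta \textit{et al.}, Rep. Prog. Phys. \textbf{78}, 066001 (2015).
\bibitem{Sebby} J. Sebby-Strabley \textit{et al.}, Phys. Rev. A \textbf{73}, 033605 (2006).
\bibitem{Trotzky} S. Trotzky \textit{et al.}, Science \textbf{319}, 295 (2008).
\bibitem{ZPD} Q. Zhou, J. V. Porto, and S. Das Sarma, Phys. Rev. B \textbf{83}, 195106 (2011); arXiv:1010.1534.
\bibitem{Buonsante} P. Buonsante and A. Vezzani, Phys. Rev. A \textbf{70}, 033608 (2004).
\bibitem{Muth} D. Muth, A. Mering, and M. Fleischhauer, arXiv:0802.2498.
\bibitem{ZPD2} Q. Zhou, J. V. Porto, and S. Das Sarma, arXiv:1105.0012.
\bibitem{Wu} C. Wu, Mod. Phys. Lett. B \textbf{23}, 1 (2009).
\bibitem{LZL} X. Li, Z. Zhang, and W. V. Liu, Phys. Rev. Lett. \textbf{108}, 175302 (2012).
\bibitem{Hebert} F. H\'ebert \textit{et al.}, arXiv:1304.0554.
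\bibitem{LPHL} X. Li, A. Paramekanti, A. Hemmerich, and W. V. Liu, Nat. Commun. \textbf{5}, 3205 (2014).
\bibitem{UZ} V. V. Ulyanov and O. B. Zaslavskii, Phys. Rep. \textbf{216}, 179 (1992).
\bibitem{ADS} J. R. Anglin, P. Drummond, and A. Smerzi, Phys. Rev. A \textbf{64}, 063605 (2001).
\bibitem{GHS} R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. \textbf{11}, 790 (1970).
\bibitem{DFFR} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996).
\bibitem{BKU} C. Borgs, R. Koteck\'y, and D. Ueltschi, Commun. Math. Phys. \textbf{181}, 409 (1996).
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006).
\bibitem{Simon} B. Simon, Ann. Inst. Henri Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{EM} R. S. Ellis and J. L. Monroe, Commun. Math. Phys. \textbf{41}, 33 (1975).
\bibitem{KPV} H. Kunz, C.-E. Pfister, and P.-A. Vuillermot, J. Phys. A \textbf{9}, 1673 (1976).
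\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chaps. VII and IX.
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\end{thebibliography}
\end{document}
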